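\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}

\title{Fluctuations of the RSK dynamics with general driving noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Robinson--Schensted--Knuth dynamics on Gelfand--Tsetlin patterns, driven by general random walks, when the number of levels $N$ grows with the time $t$. For all $N=o(t)$ and all nonnegative steps of finite variance, we prove that the height function has Gaussian Free Field fluctuations. For $N$ comparable to $t$ and a large class of smooth step distributions, we prove that the partial sums of the rows are jointly asymptotically Gaussian, an analogue of Kerov's central limit theorem for matrices with i.i.d.\ entries. Neither result requires the model to be exactly solvable.
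\end{abstract}

\section{Introduction}

Take an array of real weights $w_{ij}$, where $i=1,\dots,N$ is a level and $j=1,\dots,t$ is a time. For $k\le\min(n,r)$, a \emph{family} is a collection of $k$ disjoint up-right lattice paths, the $p$-th of which joins $(p,1)$ to $(n-k+p,r)$. Its weight is the sum of the $w_{ij}$ over the visited sites. Let $G_k^n(r)$ be the largest weight of a family, put $G_0^n(r)=0$, and set
\[
\lambda_k^n(r)=G_k^n(r)-G_{k-1}^n(r).
\]
For nonnegative weights, Greene's theorem identifies $\lambda^n(r)$ with the shape assigned to the $n\times r$ corner of the array by the Robinson--Schensted--Knuth (RSK) correspondence. In particular, $\lambda_{k+1}^{n+1}\le\lambda_k^n\le\lambda_k^{n+1}$. As $r$ grows, one obtains a process on Gelfand--Tsetlin patterns driven by $N$ random walks, the \emph{RSK dynamics}, see \cite{OC}.

Its continuous version is driven by independent standard Brownian motions $B_1,\dots,B_N$:
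\[
\hat G_k^n(r)=\sup\sum_{p=1}^k\int_0^r dB_{x_p(s)}(s),\qquad \hat\lambda_k^n=\hat G_k^n-\hat G_{k-1}^n,
\]
where the supremum is over nondecreasing functions $x_1<\dots<x_k$ with values in $\{1,\dots,n\}$. For fixed $r$, the array $\hat\lambda_k^n(r)/\sqrt r$ has the law of the eigenvalues of the top-left corners of a GUE matrix $H$ with density proportional to $\exp(-\operatorname{Tr}H^2/2)$. This is \cite[Theorem 1]{BH}, which builds on \cite{Bar}, \cite{BJ}, \cite{OY}.

For fixed $N$ the Brownian process is a universal limit, by Donsker's theorem and continuity. Gorin and Shkolnikov \cite{GS} proved the corresponding statement for the other basic dynamics on Gelfand--Tsetlin patterns, the one with block/push interactions. The random surface and its Gaussian Free Field fluctuations, however, only appear as $N\to\infty$. In this regime global central limit theorems are known for exactly solvable models: the Plancherel measure (Kerov's theorem, see \cite{IO}), multilevel TASEP \cite{BF}, and measures described by Schur generating functions \cite{BuG}. For general weights, the fluctuation results closest to ours concern the first row $\lambda_1^N$ and require $N\le t^{a}$ with $a<3/7$, see \cite{BS}, \cite{BM}. They use a coupling with Brownian motions whose error is smaller than the fluctuations. Families of many paths were studied in \cite{BGHH} and \cite{JO}, but we know of no limit law for their weight in a general environment when $k$ is of order $N$.

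Our first result holds in the whole range $N=o(t)$, where the coupling error can be far larger than the fluctuations. Fix $y,\tau,\kappa\in(0,1]$ and let $n=\lfloor yN\rfloor$, $r=\lfloor\tau t\rfloor$, $k=\lfloor\kappa n\rfloor$. Write $\mu$ for the mean of the weights. We consider three kinds of observables $X$, each with a Brownian counterpart $\hat X$.
\begin{enumerate}[(a)]
\item \emph{Partial sums of rows:} $X=G_k^n(r)/\sqrt{Nt}$ and $\hat X=\hat G_k^n(r)/\sqrt{Nt}$.
\item \emph{Linear statistics,} for nonnegative weights: with $f$ a difference of two convex Lipschitz functions,
\[
X=\sum_{i=1}^n f\Big(\frac{\lambda_i^n(r)-\mu r}{\sqrt{Nt}}\Big),\qquad
\hat X=\sum_{i=1}^n f\Big(\frac{\hat\lambda_i^n(r)}{\sqrt{Nt}}\Big).
\]
\item \emph{Free energies of non-intersecting polymers:} for a fixed $\beta>0$,
\[
X=\frac1{\beta\sqrt{Nt}}\log\sum_{\text{families}}e^{\beta\cdot\text{weight}},\qquad \hat X=\frac{\hat G_k^n(r)}{\sqrt{Nt}}.
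\]
\end{enumerate}

\begin{theorem}\label{thm_thin}
Let $N\to\infty$ and $t/N\to\infty$. Suppose that, for each $N$, the weights are independent with mean $\mu$ and variance $1$, and that their squares are uniformly integrable over $i,j,N$. Then the weights can be coupled with $B_1,\dots,B_N$ so that
\[
\Var(X-\hat X)\to0
\]
for every observable of type (a), (b) or (c).
\end{theorem}

The hypothesis covers i.i.d.\ weights with any nondegenerate law of finite variance, after normalization. One coupling serves all observables, so the theorem compares the two dynamics jointly at all levels and times. To identify the limit at time $t$, define the height function
\[
\mathcal H(x,y)=\#\big\{i:\lambda_i^{\lfloor yN\rfloor}(t)\ge\mu t+x\sqrt{Nt}\big\}
\]
and the map $\Omega(x,y)=x/2+\mathrm i\sqrt{y-x^2/4}$ from $\{|x|<2\sqrt y\}$ to the upper half-plane.

\begin{corollary}\label{cor_gff}
Under the assumptions of Theorem \ref{thm_thin} the following hold.
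\begin{enumerate}[1.]
\item For nonnegative weights, $\sqrt\pi(\mathcal H-\E\mathcal H)$ converges to the $\Omega$-pullback of the Gaussian Free Field with Dirichlet boundary conditions. That is, for finitely many $y_p\in(0,1]$ and functions $\varphi_p$ of bounded variation, the integrals $\int\varphi_p(x)(\mathcal H-\E\mathcal H)(x,y_p)\,dx$ converge jointly to centered Gaussian variables with covariances
\begin{equation}\label{eq_cov}
\frac1{2\pi^2}\int_{-2\sqrt{y_p}}^{2\sqrt{y_p}}\int_{-2\sqrt{y_q}}^{2\sqrt{y_q}}\varphi_p(x)\varphi_q(x')
\log\bigg|\frac{\Omega(x,y_p)-\overline{\Omega(x',y_q)}}{\Omega(x,y_p)-\Omega(x',y_q)}\bigg|\,dx'\,dx .
\end{equation}
\item For $X$ of type (a) or (c) with $y=\tau=1$, the variable $X-\E X$ converges to a centered Gaussian of variance $\kappa^2+\pi^{-2}\sin^4\alpha$, where $\alpha\in(0,\pi]$ solves $\alpha-\sin\alpha\cos\alpha=\pi\kappa$.
\end{enumerate}
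\end{corollary}

\begin{rmk}
The condition $N=o(t)$ in Theorem \ref{thm_thin} is optimal. For standard Gaussian weights, integration by parts shows that the covariance of $G_k^N(t)$ with the sum of all weights is $k(t+N-k)$. In the Brownian model it is $kt$.
\end{rmk}

When $N$ and $t$ are comparable, there is no solvable model to compare with. Our second result says that the fluctuations are still Gaussian.

\begin{theorem}\label{thm_square}
Let $w_{ij}=T(Z_{ij})$, $i,j\ge1$, where the $Z_{ij}$ are independent standard Gaussians, $T\in C^2(\rr)$, $T'>0$, and $T'$, $T''$ are bounded. Consider finitely many variables
\[
G=G_{\lfloor\kappa N\rfloor}^{\lfloor yN\rfloor}(\lfloor\tau N\rfloor),\qquad 0<\kappa<\min(y,\tau).
\]
Each has variance of exact order $N^2$, and $(G-\E G)/\sqrt{\Var G}$ converges to a standard Gaussian. Moreover, the vector of the $(G-\E G)/N$ converges to a centered Gaussian vector along every subsequence on which its covariance matrix converges.
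\end{theorem}

This applies, for instance, to Gaussian weights and to every law with a positive $C^1$ density on a compact interval.

\smallskip

Both proofs rest on the convexity of $G_k^n$ in the weights. The fluctuations of a functional are encoded by the integrand in its martingale representation. For a convex functional, this integrand is a subgradient of the mean with respect to predictable drifts. For Theorem \ref{thm_thin} we use drifts large enough to change the law of large numbers, so that a crude coupling suffices. A moderate deviation estimate for the GUE then shows that the subgradient is essentially unique. The combination of convexity with the Bou\'e--Dupuis formula \cite{BD} comes from the work of Chen \cite{C} on convex functions of Gaussian vectors.

For Theorem \ref{thm_square}, planar geometry replaces the GUE. We show that an optimal and a nearly optimal family differ locally along at most one curve, as far as their weights are concerned. This step adapts the counting argument of Burton and Keane \cite{BK} and the domain wall argument of Newman and Stein \cite{NS}. We then use the idea of Aizenman and Wehr \cite{AW} that, in two dimensions, the fluctuations in a box can exceed the cost of its boundary. Krishnan and Ray \cite{KR} used arguments of Newman--Stein type to prove a central limit theorem for monomer-dimer ground states. Our model has no monomers, which makes local modifications harder.

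\smallskip

Two questions remain open. We do not prove that the covariance in Theorem \ref{thm_square} converges. Also, the block/push dynamics of \cite{GS} is not convex in its driving noise, so our results do not cover it.

\smallskip

Section \ref{sec_driving} constructs the coupling, and Section \ref{sec_convex} proves a comparison principle for convex functionals. Theorem \ref{thm_thin} and Corollary \ref{cor_gff} are proved in Section \ref{sec_limit}, and Theorem \ref{thm_square} in Section \ref{sec_square}. The letters $C$ and $c$ denote positive constants that do not depend on $N$.

\section{Driving processes}\label{sec_driving}

We list the centered weights in one sequence. In this section and the next, $V\ge\ell$ are parameters tending to infinity with $N$, and $\xi_1,\dots,\xi_V$ are independent centered variables of variance $1$ with uniformly integrable squares. Later $V=Nt$ and $\ell=t/N$.

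A \emph{signal} is the formal derivative $x=\dot g$ of a continuous function $g$ on $[0,V]$ with $g(0)=0$. Elements of $L^2[0,V]$ are signals, and $|x|$ denotes their $L^2$ norm. We identify $x\in\rr^V$ with the function equal to $x_v$ on $(v-1,v]$. For a random $x$ we put $\|x\|^2=\E|x|^2$.

Let $\R$ be the set of step functions $\rho$ on $[0,V]$ with $\sup|\rho|\le1$ whose extension by zero has total variation at most $V/\ell$. Define
\[
\la\rho,x\ra=\int\rho\,dg,\qquad |x|_*=\sup_{\rho\in\R}\la\rho,x\ra .
\]
Summation by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq_norm}
|x|_*\le(V/\ell)\sup|g|,\qquad |x|_*\le\sqrt V\,|x| .
\end{equation}

The next lemma uses the two-sided Skorokhod map, as in the theory of truncated variation \cite{LG}.

\begin{lemma}\label{lem_mart}
Let $g$ be a continuous martingale, or the linear interpolation of a martingale indexed by a deterministic partition of $[0,V]$. Then $\E|\dot g|_*\le(2(V/\ell)\,\E g(V)^2)^{1/2}$.
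\end{lemma}

\begin{proof}
In the discrete case let $\Delta_j$ be the increments and fix $b>0$. Set $Y_0=0$, let $Y_j$ be the point of $[-b,b]$ closest to $Y_{j-1}+\Delta_j$, and write $Y_{j-1}+\Delta_j=Y_j+e_j$. Then $(Y_{j-1}+\Delta_j)^2\ge Y_j^2+2b|e_j|$. Taking expectations and summing gives $2b\sum\E|e_j|\le\E g(V)^2$. By \eqref{eq_norm}, $|\dot g|_*\le bV/\ell+\sum|e_j|$, and we optimize over $b$. In the continuous case, restrict to $\rho$ with jumps on a dyadic grid, refine the grid, and use monotone convergence.
\end{proof}

Let $m=\lceil\ell^{1/4}\rceil$ and cut $(0,V]$ into consecutive \emph{blocks} of length $m$, the last one possibly shorter. Let $\Pi$ replace a signal by its average on each block. Note that $\Pi\R\subset\R$, so $|\Pi x|_*\le|x|_*$.

Let $W$ be a standard Brownian motion. For a block $I$, let $W_I$ be its increment over $I$ and let $S_I=\sum_{v\in I}\xi_v$. By Lindeberg's theorem and the equality of second moments, the quadratic Wasserstein distance between $S_I/\sqrt m$ and a standard Gaussian tends to zero, uniformly over the full blocks. We realize $(\xi_v)_{v\in I}$ as a function of $W_I$ and an independent uniform variable $U_I$, with $S_I$ and $W_I$ coupled optimally. Then
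\begin{equation}\label{eq_coupling}
\sum_I\E(S_I-W_I)^2=o(V).
\end{equation}
This is the coupling of Theorem \ref{thm_thin}. A process is \emph{block-predictable} if it is constant on each block and its value there is determined by $W$ and the $U_I$ on the earlier blocks.

\begin{lemma}\label{lem_close}
With $\gamma=\Pi\dot W$, we have $\E|\xi-\gamma|_*+\E|\dot W-\gamma|_*=o(V/\sqrt\ell)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem_mart} and \eqref{eq_coupling} give this bound for $\Pi\xi-\gamma$. It remains to treat $x-\Pi x$ for $x=\xi$ and $x=\dot W$. Fix $K$ and write $x=x'+x''$ as follows. For $x=\xi$, let $x'_v$ be the centered version of $\xi_v\mathbf 1_{|\xi_v|\le K}$. For $x=\dot W$, obtain $x'$ by stopping $W$ within each block when it has moved by $K\sqrt m$ from the start of the block.

In both cases the primitive of $x'-\Pi x'$ is bounded by $4Km$. Hence $|x'-\Pi x'|_*=o(V/\sqrt\ell)$ by \eqref{eq_norm}. The primitive of $x''$ is as in Lemma \ref{lem_mart}, with terminal variance at most $\eps_KV$, where $\eps_K\to0$ as $K\to\infty$. So $\E|x''-\Pi x''|_*\le C\sqrt{\eps_K}\,V/\sqrt\ell$. Let $N\to\infty$ and then $K\to\infty$.
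\end{proof}

\section{Convex functionals}\label{sec_convex}

Let $\Psi$ be a measurable function of a signal, with $|\Psi(x+a)-\Psi(x)|\le C\sqrt V|a|$ for all $a\in L^2$. Put
\[
\Lambda(\theta)=\log\E e^{\theta(\Psi(\dot W)-\E\Psi(\dot W))},\qquad J(a)=\E\Psi(\dot W+a)-\E\Psi(\dot W).
\]
The Bou\'e--Dupuis formula \cite{BD} states that, for every real $\theta$,
\begin{equation}\label{eq_BD}
\Lambda(\theta)=\sup_a\big\{\theta J(a)-\tfrac12\|a\|^2\big\},
\end{equation}
where $a$ ranges over the progressively measurable processes of the filtration of $W$ with $\|a\|<\infty$. By the Lipschitz bound, the supremum may be restricted to $\|a\|\le2C|\theta|\sqrt V$. This restriction also justifies passing, by truncation, from the bounded functionals of \cite{BD} to our $\Psi$. Conditioning on the $U_I$ shows that the inequality ``$\ge$'' in \eqref{eq_BD} holds for block-predictable $a$ as well.

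The following comparison principle turns an approximation on the scale $V/\sqrt\ell$ into one on the scale $\sqrt V$. In our application the first scale is $N$ times the second.

\begin{proposition}\label{prop_comp}
Let $\Phi$ be a function on $\rr^V$ and $\Psi$ a function on signals, such that:
\begin{enumerate}[1.]
\item both are convex and $C$-Lipschitz with respect to $|\cdot|_*$;
\item $|\Phi(x)-\Psi(x)|\le C\sqrt{V/\ell}\,|x|+o(V/\sqrt\ell)$, uniformly in $x\in\rr^V$;
\item with $\theta=\delta/\sqrt\ell$, we have $\displaystyle\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac{|\Lambda(\theta)-\Lambda(-\theta)|}{\theta^2V}=0$.
\end{enumerate}
Then $\Var(\Phi(\xi)-\Psi(\dot W))=o(V)$.
\end{proposition}

We first show that $\Phi(\xi)$ is close to a stochastic integral.

\begin{lemma}\label{lem_linear}
Under condition 1 there is a uniformly bounded block-predictable process $u$ such that
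\begin{equation}\label{eq_rep}
\E\Big(\Phi(\xi)-\E\Phi(\xi)-\int u\,dW\Big)^2=o(V)
\end{equation}
and, uniformly over block-predictable $a$,
\begin{equation}\label{eq_sub}
\E\Phi(\xi+a)-\E\Phi(\xi)\ge\E\la u,a\ra-o(\sqrt V)\|a\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(x)$ be a Borel selection of subgradients of $\Phi$. Then $\la\rho,x'\ra\le C|x'|_*$ for every $x'\in\rr^V$. Taking for $x'$ a signed coordinate vector, and then a vector whose partial sums are signs, we get
\[
|\rho_v|\le C,\qquad \sum_v|\rho_{v+1}-\rho_v|\le CV/\ell .
\]
Let $\F_v=\sigma(\xi_1,\dots,\xi_v)$. Let $D_v(z)$ and $g_v(z)$ be the conditional expectations of $\Phi$ and $\rho_v$ given $\F_{v-1}$, with $\xi_v$ replaced by the number $z$. Then $D_v$ is convex and $g_v$ is a subgradient of it, so $g_v$ is nondecreasing. Put
\[
\tilde u_v=\E[\rho_v(\xi)\mid\F_{v-1}],\qquad e_v=g_v(\xi_v)-\tilde u_v .
\]

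\emph{Step 1: the $e_v$ are small.} Set
\[
\chi_v=\E[\xi_vg_v(\xi_v)\mid\F_{v-1}]=\E\big[|\xi_v|\,|g_v(\xi_v)-g_v(0)|\;\big|\;\F_{v-1}\big].
\]
By Lemma \ref{lem_mart}, $\sum\E\chi_v=\E\la\rho(\xi),\xi\ra\le CV/\sqrt\ell$. Uniform integrability gives a $c>0$ with $\E|\xi_v|\ge4c$ for all $v$. As $\xi_v$ is centered, both $\E[|\xi_v|;\xi_v\ge c]$ and $\E[|\xi_v|;\xi_v\le-c]$ are at least $c$. Monotonicity of $g_v$ then yields $|g_v(z)-g_v(0)|\le\chi_v/c$ for $|z|\le c$. Hence the conditional mean of $|g_v(\xi_v)-g_v(0)|$ is at most $2\chi_v/c$, and
\begin{equation}\label{eq_e}
\sum_v\E|e_v|\le CV/\sqrt\ell .
\end{equation}

\emph{Step 2: the martingale differences are nearly linear.} The $v$-th martingale difference of $\Phi(\xi)$, minus $\tilde u_v\xi_v$, is the conditionally centered version of $D_v(\xi_v)-\tilde u_v\xi_v$. Let $\xi_v'$ be an independent copy of $\xi_v$, and $e_v'=g_v(\xi_v')-\tilde u_v$. By convexity, the values of $D_v(z)-\tilde u_vz$ at $\xi_v$ and $\xi_v'$ differ by at most $|\xi_v-\xi_v'|\max(|e_v|,|e_v'|)$. The second moment of the centered version is therefore at most
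\[
\E[(\xi_v-\xi_v')^2e_v^2]=\E[(\xi_v^2+1)e_v^2]\le C(K^2+1)\E|e_v|+C\,\E[\xi_v^2;|\xi_v|>K]
\]
for every $K$. By \eqref{eq_e} and orthogonality, $\Phi(\xi)-\E\Phi(\xi)-\sum\tilde u_v\xi_v$ has second moment $o(V)$.

\emph{Step 3: passing to blocks.} We have $\tilde u_{v+1}-\tilde u_v=\E[\rho_{v+1}-\rho_v\mid\F_v]+e_v$, so $\sum\E|\tilde u_{v+1}-\tilde u_v|\le CV/\sqrt\ell$. On each block let $u$ be the value of $\tilde u$ at the first site of that block. Then
\[
\|u-\tilde u\|^2\le CmV/\sqrt\ell=o(V).
\]
Together with \eqref{eq_coupling} and the orthogonality of martingale increments, this proves \eqref{eq_rep}. Finally, for block-predictable $a$, the left side of \eqref{eq_sub} is at least $\E\la\rho(\xi),a\ra=\E\la\tilde u,a\ra$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_comp}]
Since $\Psi$ is Lipschitz in the directions of $L^2$, it has a Malliavin derivative, which by convexity is almost surely a subgradient. Its predictable projection $\hat u$ is the Clark--Ocone integrand. Thus
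\begin{equation}\label{eq_hat}
\Psi(\dot W)-\E\Psi(\dot W)=\int\hat u\,dW,\qquad J(a)\ge\E\la\hat u,a\ra
\end{equation}
for progressively measurable $a$.

Let $a$ be block-predictable with $\|a\|\le C\sqrt{V/\ell}$. Compare $\Phi(\xi+a)$ with $\Phi(\gamma+a)$, then with $\Psi(\gamma+a)$, then with $\Psi(\dot W+a)$. Since $\|\gamma\|^2\le2V/m$, conditions 1 and 2 and Lemma \ref{lem_close} give
\[
\E|\Phi(\xi+a)-\Psi(\dot W+a)|=o(V/\sqrt\ell).
\]
The same holds with $a=0$, so \eqref{eq_sub} implies
\begin{equation}\label{eq_subJ}
J(a)\ge\E\la u,a\ra-o(V/\sqrt\ell).
\end{equation}

Fix $\delta>0$ and put $\theta=\delta/\sqrt\ell$. Insert $a=\theta\hat u$ and $a=\theta u$ in \eqref{eq_BD}, and use \eqref{eq_hat} and \eqref{eq_subJ}. This gives
\begin{equation}\label{eq_upper}
\|\hat u\|^2\le2\Lambda(\theta)/\theta^2,\qquad \|u\|^2\le2\Lambda(\theta)/\theta^2+o(V).
\end{equation}

Next, choose $b$ with $\|b\|\le C\theta\sqrt V$ that attains the supremum in \eqref{eq_BD} for $-\theta$, up to $o(V/\ell)$. Let $S$ be the delay by time $m$, and set $a=\Pi Sb$. This process is block-predictable and $\|a\|\le\|b\|$. For $\rho\in\R$, the bound on the total variation gives $|\rho-S^*\Pi\rho|^2\le4mV/\ell$. Consequently
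\[
|J(a)-J(b)|\le C\sqrt{mV/\ell}\,\|b\|=o(V/\sqrt\ell).
\]
Averaging \eqref{eq_hat} and \eqref{eq_subJ}, we obtain
\begin{align*}
\Lambda(-\theta)&\le-\theta\,\E\Big\la\frac{u+\hat u}2,a\Big\ra-\frac12\|a\|^2+o(V/\ell)\\
&\le\frac{\theta^2}{8}\|u+\hat u\|^2+o(V/\ell).
\end{align*}
With \eqref{eq_upper}, the parallelogram law now yields
\[
\|u-\hat u\|^2\le8\,\frac{\Lambda(\theta)-\Lambda(-\theta)}{\theta^2}+o(V).
\]
Let $N\to\infty$ and then $\delta\to0$. We get $\|u-\hat u\|^2=o(V)$, and \eqref{eq_rep} and \eqref{eq_hat} finish the proof.
\end{proof}

\section{The limit for $N=o(t)$}\label{sec_limit}

\subsection{An estimate for the limiting process}

Let $x_1>\dots>x_n$ have density proportional to $\prod_{i<j}(x_i-x_j)^2e^{-n\sum x_i^2/2}$, and let $c_n\to c_\infty>0$. Let $Y$ be either $\sum_if(c_nx_i)$ with $f$ convex and Lipschitz, or $c_n(x_1+\dots+x_k)$ with $k/n\to\kappa\in(0,1]$. Put
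\[
\Lambda_n(\delta)=n^{-2}\log\E e^{\delta n(Y-\E Y)}.
\]
The proof of the next lemma follows the loop equation method of Johansson \cite{J}.

\begin{lemma}\label{lem_gue}
As $\delta_0\downarrow0$, we have $\limsup_n\sup_{0\le\delta\le\delta_0}|\Lambda_n(\delta)-\Lambda_n(-\delta)|=o(\delta_0^2)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the semicircle law on $[-2,2]$, let $\sigma+\nu$ be the empirical measure of the $x_i$, and let $d$ be the quadratic Wasserstein distance between the two. Write $\E_\delta$ for the law tilted by $e^{\delta nY}$ and $\mathcal E$ for its relative entropy. Errors denoted $o(1)$ vanish as $n\to\infty$, uniformly in $|\delta|\le1$.

By Talagrand's inequality \cite{T} for the Gaussian matrix and the Hoffman--Wielandt inequality, the tilted and original laws on $\rr^n$ are at Wasserstein distance at most $\sqrt{2\mathcal E/n}$. Since $Y$ is $C\sqrt n$-Lipschitz,
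\[
\mathcal E\le\delta n(\E_\delta Y-\E Y)\le C|\delta|n\sqrt{\mathcal E}.
\]
The function $d$ is $n^{-1/2}$-Lipschitz, and $\E d^2\to0$ by Wigner's theorem. Hence
\begin{equation}\label{eq_d}
\E_\delta d^2\le C\delta^2+o(1).
\end{equation}

Fix $\eta>0$. We claim that there are a constant $y_0$ and a convex Lipschitz function $f_0$, both independent of $\eta$, such that
\begin{equation}\label{eq_lin}
\Big|\frac Yn-y_0-\int f_0\,d\nu\Big|\le C\eta d+C_\eta d^2+o(1)(1+d).
\end{equation}
For the first type of $Y$ take $f_0(x)=f(c_\infty x)$. For the second, let $q$ and $q_\sigma$ be the decreasing quantile functions of $\sigma+\nu$ and $\sigma$. Put $z=q_\sigma(\kappa)$ and $f_0(x)=c_\infty(x-z)_+$. Then \eqref{eq_lin} follows from
\[
0\le\int_0^1(q-z)_+-\int_0^\kappa(q-z)\le\int_0^1|q-q_\sigma|\,\mathbf 1_{|q-q_\sigma|\ge|q_\sigma-z|}\le C\eta d+\eta^{-2}d^2,
\]
where the last step separates the set $\{|q_\sigma-z|\le\eta^2\}$.

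For a smooth $\psi$ define
\[
D\psi(x,x')=\frac{\psi(x)-\psi(x')}{x-x'},\qquad \Xi\psi(x)=x\psi(x)-2\int D\psi(x,x')\,d\sigma(x').
\]
The operator $\Xi$ raises the degree of a polynomial by exactly one, so its range contains all polynomials modulo constants. Cutting off a polynomial outside $[-3,3]$, we find $\psi\in C_c^\infty$ such that the Lipschitz function $g=f_0-\Xi\psi$ has $\int_{-3}^3(g')^2\le\eta^2$.

Let $(A,A')$ be an optimal coupling of $\sigma$ and $\sigma+\nu$. If $|A-A'|\le1$, then $|g(A)-g(A')|$ is at most $|A-A'|$ times the uncentered Hardy--Littlewood maximal function of $g'\mathbf 1_{[-3,3]}$ at $A$. Otherwise it is at most $C_\eta|A-A'|^2$. The maximal inequality in $L^2$ gives $|\int g\,d\nu|\le C\eta d+C_\eta d^2$. Thus \eqref{eq_lin} also holds with $\Xi\psi$ in place of $f_0$.

Integrating by parts along the vector field $(\psi(x_i))_i$, and using $\int x\psi\,d\sigma=\iint D\psi\,d\sigma\,d\sigma$, we obtain
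\[
\E_\delta\int\Xi\psi\,d\nu=\E_\delta\iint D\psi\,d\nu\,d\nu+\delta\,\E_\delta\,\frac1n\sum_i\psi(x_i)\,\partial_iY .
\]
The double integral is at most $C_\eta d^2$ in absolute value, because the mixed derivative of $D\psi$ is bounded. The last average is bounded, and it tends to $\int\psi f_0'\,d\sigma$ when $n\to\infty$ and $d\to0$, because $f_0'$ is continuous almost everywhere. Since $\Lambda_n'(\delta)=(\E_\delta Y-\E Y)/n$, \eqref{eq_d} gives
\[
\limsup_n\sup_{|\delta|\le\delta_0}\Big|\Lambda_n'(\delta)-\delta\int\psi f_0'\,d\sigma\Big|\le C\eta\delta_0+o(\delta_0),
\]
with $C$ independent of $\eta$. The linear term integrates to zero over $[-\delta,\delta]$, and $\eta$ is arbitrary.
\end{proof}

\subsection{The prelimit processes}

Let $V=Nt$ and $\ell=t/N$, so that $V/\ell=N^2$ and $V/\sqrt\ell=N^2\sqrt\ell$. Concatenate the levels:
\[
\xi_{(i-1)t+j}=w_{ij}-\mu,\qquad B_i(s)=W((i-1)t+s)-W((i-1)t).
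\]
A lattice family, or a continuous family $x_1<\dots<x_k$, is then described by the indicator function $\rho$ of the subset of $[0,V]$ that it occupies. Each path meets each level in an interval, so $\rho/2\in\R$. For fixed $n,r$, let $\Phi_k(x)$ and $\Psi_k(x)$ be the suprema of $\la\rho,x\ra$ over lattice and over continuous families of $k$ paths. Both satisfy condition 1 of Proposition \ref{prop_comp}, and
\[
G_k^n(r)=\Phi_k(\xi)+\mu k(r+n-k),\qquad \hat G_k^n(r)=\Psi_k(\dot W).
\]

\begin{lemma}\label{lem_paths}
For $x\in\rr^V$ we have $|\Phi_k(x)-\Psi_k(x)|\le CN|x|$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
It suffices to approximate an indicator of either kind by one of the other kind within $CN^2$ in $L^1$.

Encode a lattice family by the levels $x_p(j)$ at which the paths leave column $j$. The constraints are $x_p(0)=p$, $x_p(r)=n-k+p$ and $x_p(j-1)\le x_p(j)<x_{p+1}(j-1)$. The continuous family equal to $x_p(j)$ on $(j-1,j]$ differs from it in $k(n-k)$ sites.

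Conversely, sampling a continuous family at the times $j=1,\dots,r$ changes its indicator by at most $2k(n-k)$ in $L^1$. Let $y_1(j)<\dots<y_{n-k}(j)$ be the unoccupied levels, with $y_q(0)=k+q$. Each $y_q$ is nonincreasing with values in $[q,k+q]$. In these variables the lattice constraints say that $y_q$ drops by $0$ or $1$ at each step and ends at $q$. They hold for
\[
\tilde y_q(j)=\min\Big\{\max_{0\le j'\le j}\big(y_q(j')-(j-j')\big),\;q+r-j\Big\},
\]
which is still strictly increasing in $q$. The inner maximum differs from $y_q(j)$ only at times when it drops, hence at most $k$ times. The outer minimum matters only for $j>r-k$. So each $y_q$ is changed in at most $2k$ columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_thin}]
For type (a) take $\Phi=\Phi_k$ and $\Psi=\Psi_k$. For type (c) replace $\Phi_k$ by $\beta^{-1}\log\sum_\rho e^{\beta\la\rho,x\ra}$. There are at most $\binom{t+N}{N}^N$ families, so this changes $\Phi_k$ by $O(N^2\log\ell)=o(V/\sqrt\ell)$.

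For type (b) we may assume that $f$ is convex and $f(0)=0$. Then
\[
f(s)=f'(-\infty)s+\int\big[(s-z)_+-(-z)_+\big]f''(dz),
\]
where $f''$ is a finite measure. For a decreasing sequence, $\sum_i(s_i-z)_+=\max_{0\le k\le n}(s_1+\dots+s_k-kz)$. Hence $\sqrt V X=\Phi(\xi)$, where
\begin{multline*}
\Phi(x)=f'(-\infty)\Phi_n(x)\\
+\int\Big[\max_{0\le k\le n}\big(\Phi_k(x)+\mu k(n-k)-kz\sqrt V\big)-n\sqrt V(-z)_+\Big]f''(dz).
\end{multline*}
Define $\Psi$ in the same way from the $\Psi_k$, omitting the term $\mu k(n-k)=O(N^2)$.

In all three cases condition 1 of Proposition \ref{prop_comp} is immediate, and condition 2 follows from Lemma \ref{lem_paths}. Moreover, $\Psi(\dot W)=\sqrt V\hat X$, and $\hat X$ has the law of $Y$ with $c_n=\sqrt{nr/V}$. Therefore $\Lambda(\delta/\sqrt\ell)=n^2\Lambda_n(\delta N/n)$, and condition 3 follows from Lemma \ref{lem_gue}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_gff}]
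The integral of $\varphi$ against $\mathcal H-\E\mathcal H$ is $X-\E X$ for the observable of type (b) with $f'=\varphi$. By Theorem \ref{thm_thin} it suffices to treat the corners of the GUE. For polynomial $\varphi_p$, the joint Gaussian limit with covariance \eqref{eq_cov} is Borodin's theorem \cite[Theorem $2'$]{Bo}. If $s_i$ are the eigenvalues of a corner of $H/\sqrt N$, the Gaussian Poincar\'e inequality gives
\[
\Var\sum_i g(s_i)\le N^{-1}\,\E\sum_i g'(s_i)^2 .
\]
We approximate $\varphi_p$ by polynomials in $L^2[-2,2]$. Wigner's theorem and the square integrability of the kernel in \eqref{eq_cov} then give part 1.

For part 2 let $z=2\cos\alpha$, so that $\sigma([z,2])=\kappa$. By the Poincar\'e inequality again, the variance of $\sum_{i\le k}s_i-\sum_i(s_i-z)_+$ is at most $N^{-1}\E|k-\#\{i:s_i>z\}|$, which tends to zero. So we need \eqref{eq_cov} for $\varphi=\mathbf 1_{(z,\infty)}$ and $y=1$. Expanding the logarithm in a sine series gives $\pi^{-2}\sum_{j\ge1}b_j^2/j$, where
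\[
b_j=\int_0^\alpha2\sin s\,\sin js\,ds .
\]
Here $b_1=\pi\kappa$, and $b_j=a_{j-1}-a_{j+1}$ for $j\ge2$, with $a_j=j^{-1}\sin j\alpha$. The derivative in $\alpha$ of $\sum_{j\ge2}b_j^2/j$ telescopes to $4a_1a_2\sin\alpha=4\sin^3\alpha\cos\alpha$. Thus this sum equals $\sin^4\alpha$.
\end{proof}

\section{The limit for $N$ comparable to $t$}\label{sec_square}

We now assume the hypotheses of Theorem \ref{thm_square}. Fix one of the variables $G=G_k^n(r)$. We identify a family with the indicator $\rho$ of its sites. A random family $\rho'$ is \emph{nearly optimal} if $\E[G-\la\rho',w\ra]=o(N^2)$.

\subsection{Lozenge tilings}

Replace each site $v$ by a white vertex $v^-$ and a black vertex $v^+$, joined by a \emph{site edge}. Join $v^+$ also to $(v+(1,0))^-$ and $(v+(0,1))^-$. The result is the honeycomb lattice. A family corresponds to the matching formed by the steps of its paths and the site edges of the unvisited sites. After the two frozen triangles at $(1,1)$ and $(n,r)$ are removed, this is the usual bijection with perfect matchings, or lozenge tilings, of a hexagon with sides $k$, $n-k$, $r-k$.

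Give the site edge of $v$ the weight $\omega_e=-w_v$, and all other edges weight $0$. Optimal families then correspond to matchings of maximal weight. Let $M$ be such a matching. Here and below, ties are broken by a fixed ordering of the matchings.

A \emph{fractional matching} $M'$ is a nonnegative function on edges with sum $1$ at each vertex. It is a convex combination of perfect matchings. Orient the edges from black to white. The height function $h'$ of $M'$ is defined on faces by
\begin{equation}\label{eq_height}
M'_e=\tfrac13+h'(\text{left of }e)-h'(\text{right of }e).
\end{equation}
Call a function \emph{admissible} if the right side of \eqref{eq_height} is nonnegative. Fractional matchings correspond to admissible functions with the boundary values of the hexagon. Admissibility is preserved by maxima, minima and convex combinations.

Linear programming duality provides a potential $p$ on vertices, chosen measurably in $w$, such that the slacks
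\[
\zeta_e=p(\text{black end of }e)-p(\text{white end of }e)-\omega_e
\]
are nonnegative and vanish on $M$. For every fractional matching,
\begin{equation}\label{eq_dual}
\la M,\omega\ra-\la M',\omega\ra=\la M',\zeta\ra .
\end{equation}

Let $o$ be an independent uniformly chosen site of the hexagon.

\begin{lemma}\label{lem_slack}
For all $L,K\ge1$, the probability that the average of $\zeta$ over the box of radius $L$ around $o$ exceeds $K$ is at most $C/\sqrt K+o(1)$ as $N\to\infty$. The constant $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
Let $h_{\min}$ and $h_{\max}$ be the extreme height functions of the hexagon. Their difference is at least $c$ times the distance to the boundary. Constants are admissible, so $(s\vee h_{\min})\wedge h_{\max}$ is a height function for each $s$. Average it over $s\in[-CN,CN]$. For fixed $\eps$ and large $N$, the resulting fractional matching $M^0$ satisfies $M^0_e\ge c\eps$ at distance at least $\eps N$ from the boundary. By \eqref{eq_dual}, $\E\la M^0,\zeta\ra\le CN^2$. Markov's inequality bounds the probability in question by $C\eps+C/(\eps K)+o(1)$. Take $\eps=K^{-1/2}$.
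\end{proof}

\subsection{Nearly optimal families}

Let $M'$ be the matching of a nearly optimal family. By Lemma \ref{lem_slack}, the laws of $(\omega,\zeta,M,M')$ seen from $o$ are tight in the product topology. We call their subsequential limits \emph{local limits}. A local limit is invariant under $\zz^2$, and its site weights are i.i.d. The function $\omega+\zeta$ is still the gradient of a potential $p$. By \eqref{eq_dual}, $\zeta$ vanishes on both $M$ and $M'$.

The symmetric difference $\Gamma=M\triangle M'$ is a disjoint union of cycles and doubly infinite paths. We call the latter \emph{lines}. Along $\Gamma$ the increments of $p$ are the weights $\omega_e$ with alternating signs. Every cycle of the lattice contains a site edge, and the law of the weights has no atoms. Hence, almost surely, $\Gamma$ has no cycles in a local limit.

\begin{proposition}\label{prop_line}
In every local limit, almost surely, either $\Gamma$ contains no site edge or $\Gamma$ is a single line.
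\end{proposition}

\begin{proof}
For distinct lines $\Gamma_1,\Gamma_2$ and $z\in\zz^2$, let $\mathcal C_z(\Gamma_1,\Gamma_2)$ be the set of black vertices $x\in\Gamma_1$ with $x+z\in\Gamma_2$. The first two steps apply to every local limit.

\emph{Step 1: if there are at least two lines, then each line $\Gamma_1$ has a partner $\Gamma_2$ with some $\mathcal C_z(\Gamma_1,\Gamma_2)$ infinite.} Assign each vertex to the nearest vertex of $\Gamma$ in the graph distance, taking the lexicographically first one in case of a tie. The vertices assigned to one line form a connected cell. Contracting the cells gives a connected simple planar graph whose vertices are the lines.

Fix $R$. Consider two adjacent cells for which all the sets $\mathcal C_z$ are finite. Only finitely many lattice edges join these cells and have both ends within distance $R$ of $\Gamma$. If there are any, mark the lexicographically first one. The marks in a box of side $L$ represent distinct edges of the planar graph between lines that meet a box of side $L+CR$. There are at most $C(L+R)$ such lines, since each crosses the boundary of that box. By Euler's formula there are at most $C(L+R)$ marks. An invariant random set of density zero is almost surely empty. As $R$ is arbitrary, every two adjacent cells have an infinite $\mathcal C_z$.

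\emph{Step 2: the two ends of a line are balanced.} Orient each line so that its $M$-edges go from black to white. An infinite set $\mathcal C_z(\Gamma_1,\Gamma_2)$ has no first or last element along $\Gamma_1$. Otherwise all its points could send unit mass to that element, contradicting the mass transport principle. For fixed $z$, passing to the next element is thus a translation equivariant bijection of the union of these infinite sets. Moving the origin by this bijection preserves the law conditioned on the origin belonging to the union.

Birkhoff's theorem now gives the following, almost surely. For every infinite $\mathcal C_z(\Gamma_1,\Gamma_2)$, the empirical laws of $p(x+z)-p(x)$ along this set converge in the forward and in the backward direction, and the two limits are the same probability measure.

\emph{Step 3: replacing $M'$ by a stable matching.} Suppose that the proposition fails for some local limit, and pass to the corresponding subsequence. By invariance and inner regularity there is a compact set $A$ of pairs of matchings, of probability $\pi_0>0$, on which $\Gamma$ contains the site edge at the origin and is not a single line. Let $A_j$ be the set of pairs that agree with an element of $A$ within distance $j$ of the origin. These sets are open and closed, and they decrease to $A$.

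Choose $j_N\to\infty$ so slowly that $j_N=o(N)$ and $(M,M')$ seen from $o$ lies in $A_{j_N}$ with probability at least $\pi_0-o(1)$. Choose $\eta_N\to0$ so slowly that $\E\la M',\zeta\ra=o(\eta_NN^2)$. Let $M^*$ be the perfect matching that maximizes
\[
\la M^*,\omega\ra+\eta_N\,\#\{v:(M,M^*)\text{ seen from }v\text{ lies in }A_{j_N}\},
\]
where we count only sites whose $j_N$-neighborhood lies in the hexagon. Comparison with $M$ shows that $M^*$ is nearly optimal. Comparison with $M'$ shows that $(M,M^*)$ seen from $o$ lies in $A_{j_N}$ with probability at least $\pi_0-o(1)$.

\emph{Step 4: resampling one weight.} Fix $o$ and all weights except $w_o$. As $w_o$ varies, $M$ takes at most two values, one containing the site edge of $o$ and one avoiding it. For each of these the same is true of $M^*$. So $(M,M^*)$ takes at most four values. Resample $w_o$ independently, and let $\mathcal S$ be the event that $(M,M^*)$ does not change. By the Cauchy--Schwarz inequality,
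\[
\pp(A_j\cap\mathcal S)\ge\tfrac14\pp(A_j)^2 .
\]
Take a joint local limit of the original system, the resampled system and $\mathbf 1_{\mathcal S}$. Both systems are local limits, so Steps 1 and 2 apply to each. The two values of $w_o$ differ almost surely, and $\pp(A\cap\mathcal S)\ge\pi_0^2/4$.

On $A\cap\mathcal S$ the two systems have the same lines, at least two of them. Let $\Gamma_1$ be the line through the site edge at the origin, and take $\Gamma_2$ and $z$ from Step 1. The difference of the two potentials is constant on $\Gamma_2$. On $\Gamma_1$ it takes two \emph{different} constant values, one on each side of the resampled edge. So the forward and backward limits of Step 2 are translated by different amounts. They cannot coincide in both systems, which is a contradiction.
\end{proof}

We deduce that switching from the optimal family to $\rho'$ inside a box costs no more than a multiple of the perimeter. Call a site $o$ \emph{$(K,L)$-good} if there is a convex combination $\rho''$ of families such that
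\begin{equation}\label{eq_good}
\la\rho'',w\ra\ge G-KL,\qquad |\rho''_v-\rho'_v|\le K/L\quad\text{for }|v-o|_\infty\le L .
\end{equation}

\begin{lemma}\label{lem_switch}
Consider a subsequence along which a local limit exists. For every $\eps>0$ there is a $K$ such that, for all large $L$,
\[
\liminf_N\pp\big(o\text{ is $(K,L)$-good}\big)\ge1-\eps .
\]
\end{lemma}

\begin{proof}
If $\Gamma$ has no site edge within distance $L$ of $o$, take the optimal family for $\rho''$. By Proposition \ref{prop_line}, it remains to consider the event on which the limiting $\Gamma$ is a single line. Let $h,h'$ be the height functions of $M,M'$. After adding a constant to $h'$, we have $h'-h\in\{0,1\}$.

Index the faces by $\zz^2$, with $o$ at the origin. The increments of $h$ are stationary and bounded. By the ergodic theorem, $h(x)=\bar h(x)+o(|x|)$ for a random affine function $\bar h$. The values of \eqref{eq_height} for $\bar h$ are the densities of the three types of edges, both in $M$ and in $M'$. All three are positive. Indeed, a type of density zero is almost surely absent from both matchings. Then $\Gamma$ would be one straight zigzag, a nonempty set of density zero, which invariance excludes.

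We can therefore choose $\eta>0$ and $K_0$ with the following property. For large $L$ and then large $N$, outside an event of probability $\eps$, either the first case of the proof applies or all of the following hold in the box $|x|_\infty\le3L$:
\begin{itemize}
\item $h'-h\in\{0,1\}$;
\item $|h-\bar h|\le\eta L/2$ for an affine $\bar h$ whose three densities are at least $\eta$;
\item $\sum\zeta_e\le K_0L^2$ and $\sum M'_e\zeta_e\le1$.
\end{itemize}
The last item uses Lemma \ref{lem_slack} and near optimality. Put $\alpha=4/(\eta L)$ and
\[
h_1(x)=(1-\alpha)h'(x)+\alpha\big(\bar h(x)+\eta(2L-|x|_\infty)\big).
\]
This function is admissible, because $|x|_\infty$ changes by at most $1$ between adjacent faces. We have $h_1>h$ for $|x|_\infty\le L+2$, and $h_1<h$ for $|x|_\infty=3L$. So the function equal to $h\vee h_1$ in the box and to $h$ elsewhere defines a fractional matching $M''$.

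In the inner box $|M''-M'|\le\alpha$. In the whole box $M''\le M+M'+\alpha$, since an increment of a maximum lies between the increments of the two functions. Hence $\la M'',\zeta\ra\le1+\alpha K_0L^2$. By \eqref{eq_dual}, \eqref{eq_good} holds with $K=1+4(K_0+1)/\eta$.
\end{proof}

\subsection{Gaussian fluctuations}

Enclose all the rectangles of Theorem \ref{thm_square} in a square whose side is a power of $2$ of order $N$, and let $V$ be its number of sites. Number the sites so that every dyadic box is an interval of consecutive numbers. Realize $Z_v=W(v)-W(v-1)$, and let $\F_s$ now denote the filtration of $W$.

Let $F=\sum_ib_iG^{(i)}$ be a combination of the variables of the theorem, with fixed $b_i\ge0$. For families $\rho^{(i)}$ that are functions of $W$, put $\rho=\sum b_i\rho^{(i)}$ and define its \emph{integrand}
\[
s\mapsto\E[\rho_vT'(Z_v)\mid\F_s],\qquad s\in(v-1,v].
\]
Integrands are uniformly bounded. Let $u$ be the integrand of the optimal families. By the Clark--Ocone formula, $F-\E F=\int u\,dW$, so $\Var F=\|u\|^2$.

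\begin{proposition}\label{prop_max}
If $u'$ is the integrand of a combination $\rho'$ of nearly optimal families, then $\|u'\|^2\le\|u\|^2+o(V)$.
\end{proposition}

\begin{proof}
We may pass to subsequences freely. For a dyadic box $Q$ of side $L=2^j$, viewed as an interval of length $L^2$, let $q_Q$ be the average of $u^2$ over $Q$. Let $Q^-$ be the preceding box of the same size. We write $\operatorname{Av}$ for the average over boxes of side $L$, ignoring the first one.

Along a subsequence, $\operatorname{Av}\E(q_Q-q_{\text{parent of }Q})^2$ converges to some $\eps_j$ for every $j$. Orthogonality of dyadic martingale differences gives $\sum\eps_j<\infty$. For all but a fraction $4^{-i}$ of the boxes, $Q$ and $Q^-$ have a common ancestor $i$ generations up. Therefore
\begin{equation}\label{eq_q}
\lim_{L\to\infty}\limsup_N\operatorname{Av}\E(q_Q-q_{Q^-})^2=0 .
\end{equation}

Fix $\eps>0$, take $K$ from Lemma \ref{lem_switch} for all $i$, and fix $R>0$. Put $\theta=R/L$ and
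\[
W^Q(s)=W(s)+\theta\int_0^su'\mathbf 1_Q .
\]
We estimate $\Delta_Q=\E F(W^Q)-\E F(W)$ in two ways.

\emph{Upper bound.} By Girsanov's theorem, $W^Q$ is a Brownian motion under an equivalent measure. Hence $F(W^Q)=\E F+\int u(W^Q)\,dW^Q$, and
\[
\Delta_Q=\theta\,\E\int_Qu(W^Q)\,u'\le\frac\theta2\Big(\E\int_Q(u')^2+L^2\,\E q_Q(W^Q)\Big).
\]
The energy of the drift is at most $CR^2$. Girsanov's theorem and the Cauchy--Schwarz inequality give $\E|g(W^Q)|\le e^{CR^2}(\E g(W)^2)^{1/2}$ for every functional $g$. We apply this to $g=q_Q-q_{Q^-}$ and note that $q_{Q^-}(W^Q)=q_{Q^-}(W)$. By \eqref{eq_q},
\begin{equation}\label{eq_up}
\frac{\operatorname{Av}\Delta_Q}{\theta L^2}\le\frac{\|u'\|^2+\|u\|^2}{2V}+o(1),
\end{equation}
where $o(1)$ vanishes as $N\to\infty$ and then $L\to\infty$.

\emph{Lower bound.} Let $\tilde w$ be the weights produced by $W^Q$. They equal $w$ outside $Q$, and for $v\in Q$
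\[
\tilde w_v-w_v=\theta\,T'(Z_v)\int_{v-1}^vu'+O(\theta^2).
\]
Thus $\E\la\rho',\tilde w-w\ra=\theta\,\E\int_Q(u')^2+O(\theta^2L^2)$.

Consider one of the variables $G$ with its nearly optimal family, again denoted $\rho'$. If $Q$ contains a good site, \eqref{eq_good} gives
\[
G(\tilde w)-G(w)\ge\la\rho'',\tilde w-w\ra-KL\ge\la\rho',\tilde w-w\ra-KL-CK\theta L .
\]
If $Q$ lies outside the hexagon, the same bound holds, because all families agree on $Q$. In every case the left side is at least $\la\rho',\tilde w-w\ra-C\theta L^2$. The expected fraction of boxes for which we need this last bound is at most $\eps+o(1)$, by Lemma \ref{lem_switch}. Summing over $i$,
\begin{equation}\label{eq_low}
\frac{\operatorname{Av}\Delta_Q}{\theta L^2}\ge\frac{\|u'\|^2}{V}-C\Big(\frac KR+\eps\Big)-o(1).
\end{equation}

By \eqref{eq_up} and \eqref{eq_low}, $\limsup_N(\|u'\|^2-\|u\|^2)/V\le C(K/R+\eps)$. The constant $K$ does not depend on $R$. Let $R\to\infty$ and then $\eps\to0$.
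\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_square}]
Apply \eqref{eq_BD} to $F$ with $\theta=1/N$. We claim that
\begin{equation}\label{eq_mgf}
\Lambda(\theta)=\tfrac12\theta^2\Var F+o(1).
\end{equation}
For the lower bound take $a=\theta u$ and keep the families that are optimal for $w$. As $T''$ is bounded, $J(a)\ge\theta\|u\|^2-C\theta^2V$. So $\Lambda(\theta)\ge\theta^2\|u\|^2/2-C\theta^3V$.

For the upper bound take $a$ with $\|a\|\le C$ attaining the supremum up to $o(1)$. Let $\tilde w$ be the weights produced by $W+\int a$, and let $\rho'$ be the combination of the families that are optimal for $\tilde w$. These families are nearly optimal for $w$, since $\E\sum_v|\tilde w_v-w_v|\le C\sqrt V$. With $u'$ the integrand of $\rho'$,
\[
J(a)\le\E\la\rho',\tilde w-w\ra\le\E\la u',a\ra+C\|a\|^2 .
\]
Hence $\Lambda(\theta)\le\theta^2\|u'\|^2/2+o(1)$, and Proposition \ref{prop_max} proves \eqref{eq_mgf}.

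The variables $(G^{(i)}-\E G^{(i)})/N$ are $C$-Lipschitz functions of the Gaussian vector $Z$, so they are uniformly sub-Gaussian. Every subsequential limit of their joint law therefore has an entire Laplace transform, and the covariances converge along with the laws. By \eqref{eq_mgf} this transform is that of a centered Gaussian vector on the orthant $\{b_i\ge0\}$, hence everywhere.

It remains to bound the variance of a single $G$ from below. Bessel's inequality and Gaussian integration by parts give
\[
\Var G\ge\sum_v(\E GZ_v)^2\ge V^{-1}\Big(\E\sum_v\rho_vT'(Z_v)\Big)^2,
\]
where $\rho$ is the optimal family. It has at least $cV$ sites. Choose $\eta>0$ with $\pp(T'(Z_v)<\eta)\le c/2$. Then the last expectation is at least $c\eta V/2$, so $\Var G\ge c'N^2$.
\end{proof}

\end{document}
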